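# Blow-up with prescribed masses for Toda systems in arbitrary planar domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Musso, Pistoia and Wei constructed solutions of a Dirichlet Toda system with masses $4\pi,8\pi,\dots,2^{n+1}\pi$ in domains with a rotational symmetry. We prove that such solutions exist in every smooth bounded domain. The result holds for every symmetrizable generalized Cartan matrix and every mass vector given by its Weyl group. In multiply connected domains, every vector of nonnegative multiples of $4\pi$ occurs. Under a nonresonant symmetry the solutions can be made to concentrate at one point, and we show that this can fail otherwise.

## 1. Introduction and results

Let $A=(a_{ij})$ be an $n\times n$ symmetrizable generalized Cartan matrix. This means that $a_{ii}=2$, the other entries are nonpositive integers, and $d_ia_{ij}=d_ja_{ji}$ for some $d_i>0$. Let $\Omega\subset\mathbb R^2=\mathbb C$ be a smooth bounded domain, and let $h_i\in C^1(\overline\Omega)$ be positive. We study

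$$-\Delta u_i=\sum_j a_{ij}\lambda_jh_je^{u_j}\ \text{ in }\Omega,\qquad u_i=0\ \text{ on }\partial\Omega. \tag{P}$$

Put $\mu_i=\lambda_ih_ie^{u_i}$ and $\sigma_i(u)=\frac1{4\pi}\int_\Omega\mu_i$.

### Previous results

Musso, Pistoia and Wei [MPW] take $a_{ij}=-1$ for all $i\ne j$, $h_i=1$ and $\lambda_i=\lambda$. Their matrix is that of $SU(3)$ for $n=2$, affine for $n=3$, and indefinite for $n\ge4$. If $\Omega\ni0$ is invariant under rotation by $\pi/n$, they obtain solutions concentrating at $0$ with $\sigma\to(1,2,\dots,2^{n-1})$ as $\lambda\to0$.

The other constructions of this kind known to me also assume symmetry:

- Grossi and Pistoia [GP] treat the sinh-Poisson equation.
- D'Aprile, Pistoia and Ruiz [DPR] treat $SU(3)$.
- Battaglia and Pistoia [BP] obtain general bubble towers for $2\times2$ systems.
- Hu and Zhu [HZ] obtain towers with one bubble per component for types $A_n,B_n,C_n,G_2$ on symmetric surfaces.

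For simple Lie algebras and constant coefficients, Nie showed that local masses come from the Weyl group [N2]. He also realized each of them by explicit radial solutions, with no boundary value problem [N1].

Without symmetry, del Pino, Kowalczyk and Musso [DKM] obtained every mass for $n=1$ in multiply connected domains. For the mean field $SU(3)$ system on closed surfaces at noncritical masses, existence in positive genus is proved in [BJMR], and the degree is computed in [LLWYZ].

### New results

Let $\mathbf e_i$ be the standard basis of $\mathbb R^n$. The Weyl group $W$ is generated by the affine involutions

$$s_i(m)=m+\bigl(1-(Am)_i\bigr)\mathbf e_i .$$

Put $m^w=w(0)\in\mathbb N_0^n$.

**Theorem 1.** *Assume one of the following:*

*(a) $\Omega$ is arbitrary and $m=m^w$ for some $w\in W$;*

*(b) $\Omega$ is not simply connected and $m\in\mathbb N_0^n$ is arbitrary.*

*Then there is $\lambda_0>0$ such that (P) has a solution $u^\lambda$ for every $\lambda\in(0,\lambda_0)^n$, with*

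$$\lambda_i\int_\Omega h_ie^{u_i^\lambda}\to4\pi m_i\quad(1\le i\le n)\qquad\text{as }\lambda\to0 .$$

*Along subsequences, each $\mu_i$ converges to a finite sum of Dirac masses at interior points, with weights in $4\pi\mathbb N$.*

For the matrix of [MPW], $w=s_n\cdots s_1$ gives $m^w=(1,2,\dots,2^{n-1})$. So their masses occur in every domain, with no symmetry or nondegeneracy assumption. For $n\ge3$ their Weyl group is infinite, and we obtain infinitely many other mass vectors. For the Cartan matrix of $SU(n+1)$ we obtain $(n+1)!-1$ nonzero mass vectors in every domain.

For a reduced word $w=s_{i_l}\cdots s_{i_1}$, apply $s_{i_1},\dots,s_{i_l}$ successively to $0$. Each step increases one coordinate by a positive integer. Let $\mathcal H(w)$ be the set of these integers. It depends only on $w$ (see §2).

**Theorem 2.** *Suppose that $0\in\Omega$, and that $\Omega$ and the $h_i$ are invariant under rotation by $2\pi/N$. If $N$ divides no element of $\mathcal H(w)$, then the solutions in Theorem 1(a) can be chosen invariant, with*

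$$\mu_i\rightharpoonup4\pi m_i^w\delta_0,\qquad |x|^2\mu_i(x)\le C .$$

For the tower of [MPW], $\mathcal H(w)=\{1,2,4,\dots,2^{n-1}\}$, so threefold symmetry suffices for every $n$. Their order $N=2n$ is covered unless $n\ge4$ is a power of two. In that exceptional case the mode $\cos(2^{n-1}\theta)$ is invariant, so the kernel argument in the appendix of [MPW] does not apply either.

Theorem 1 prescribes total masses. The next result shows that concentration at a single point cannot be required in general. It gives four real necessary conditions, as anticipated in [MPW, Remark 1.1]. Let $G$ denote the Dirichlet Green function, and also the Green operator.

**Theorem 3.** *Let $A$ be the $SU(3)$ matrix and $h_1=h_2=1$. Suppose that a sequence of solutions with $\lambda\to0$ satisfies $(\mu_1,\mu_2)\rightharpoonup(4\pi,8\pi)\delta_\xi$, where $\xi\in\Omega$. Near $\xi$, write $e^{-2\pi G(\cdot,\xi)}=|f|$ with $f$ holomorphic. Then*

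$$f''(\xi)=f'''(\xi)=0 .$$

*In particular, no such sequence exists in the centrally symmetric domain $\{z+\varepsilon z^3:|z|<1\}$ for $0<\varepsilon<1/6$.*

The existence proofs use no approximate solutions. We prove mass quantization for all the matrices $A$ above (§3). We then compute a degree in simply connected domains (§4) and use a min-max argument in the others (§5). Theorems 2 and 3 are proved in §6 and §7.

**Notation.** On $\mathbb R^n$, $|\cdot|$ is the $\ell^1$ norm and $\mathbf 1=(1,\dots,1)$. Inequalities, products and exponentials of vectors are componentwise. The unit disk is $\mathbb D$. We pass to subsequences without comment.

## 2. Algebraic facts

Let $\alpha_i,\alpha_i^\vee$ be the simple roots and coroots, with $\langle\alpha_j,\alpha_i^\vee\rangle=a_{ij}$, and let $\langle\rho,\alpha_i^\vee\rangle=1$. Identifying $m$ with $\rho-\sum m_i\alpha_i$ turns $s_i$ into the usual simple reflection. Let $\ell$ be the length function. Let $\operatorname{Inv}(w)$ be the set of positive real coroots that $w$ makes negative.

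We use the following standard facts [K, Chapters 3–4], [H, Chapter 5].

**(W1)** The map $w\mapsto m^w\in\mathbb N_0^n$ is injective.

**(W2)** The maps $R_iy=y-y_iA\mathbf e_i$ define a representation $w\mapsto R_w\in GL_n(\mathbb Z)$. It satisfies $\det R_w=(-1)^{\ell(w)}$ and $\mathbf 1-Aw(m)=R_w(\mathbf 1-Am)$. Put

$$p(w)=R_w\mathbf 1=\mathbf 1-Am^w .$$

Then $p_i(w)$ is the height of $w^{-1}\alpha_i^\vee$. It is a nonzero integer, and it is positive exactly when $\ell(s_iw)>\ell(w)$.

**(W3)** If $y\ge0$ and $(Ay)_j>0$ for all $j\in J$, then the principal submatrix $A_J$ is of finite type. (Indeed $y_J>0$ and $A_Jy_J>0$.) Thus $(d_ia_{ij})_{i,j\in J}$ is positive definite, and $\langle s_j:j\in J\rangle$ has a longest element $w_J$.

**(W4)** If $A_J$ is of finite type and $p_j(w)>0$ for all $j\in J$, then $\ell(w_Jw)=\ell(w_J)+\ell(w)$. Whenever $\ell(w'w)=\ell(w')+\ell(w)$,

$$\operatorname{Inv}(w'w)=\operatorname{Inv}(w)\cup w^{-1}\operatorname{Inv}(w').$$

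In particular, $\mathcal H(w)$ is the set of heights of the elements of $\operatorname{Inv}(w)$.

Finally, define

$$Q(m)=\sum_i d_im_i\bigl((Am)_i-2\bigr).$$

## 3. Quantization and compactness

For particular matrices, quantization is known; see [JLW, LWYZ, CNY, N2]. As in [LWYZ], we combine integrality for entire solutions with the Pohozaev identity.

Write $\Gamma\nu(x)=-\frac1{2\pi}\int\log|x-y|\,d\nu(y)$. Suppose $\nu\ge0$ is supported in a bounded set $D$ and has mass at most $4\pi b$, with $b<1$. Jensen's inequality gives the estimate of Brezis and Merle [BM]:

$$\int_D\exp\Bigl(\frac1{2\pi}\int\bigl|\log|x-y|\bigr|\,d\nu(y)\Bigr)dx\le C(b,D). \tag{1}$$

Put $\varepsilon_0=1/(4\max|a_{ij}|)$. We use two consequences of (1).

- If a nonnegative vector measure $\nu$ on $D$ has total mass at most $4\pi\varepsilon_0$, then $e^{|(A\Gamma\nu)_i|}$ is bounded in $L^2(D)$.
- If $f\in L^1$ has compact support, then $e^{|\Gamma f|}\in L^s_{\rm loc}$ for all $s<\infty$.

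Call a sequence $\mu^k=e^{U^k}\in C^1(\overline B)^n$ *admissible* on a disk $B$ if its masses are bounded and

$$U^k=A\Gamma(1_B\mu^k)+g^k,$$

with $\nabla g^k$ bounded on compact subsets of $B$, uniformly in $k$. If $\mu^k\rightharpoonup\mu$, the *local mass* at $x$ is $M(x)=\mu(\{x\})/4\pi$. Let $S=\{x:M(x)\neq0\}$.

If $x_k\to x_0\in B$ and $r_k\to0$, the *rescaling* $\tilde\mu^k(y)=r_k^2(1_B\mu^k)(x_k+r_ky)$ is admissible on every disk. Locally uniformly,

$$\nabla\log\tilde\mu^k(y)=-\frac1{2\pi}A\int\frac{y-z}{|y-z|^2}\,\tilde\mu^k(z)\,dz+O(r_k). \tag{2}$$

**Lemma 4.** *An admissible sequence has the following properties.*

*(i) $|M(x)|\ge\varepsilon_0$ on $S$. There is a set of indices $J$ such that, locally uniformly on $B\setminus S$, $U_i^k\to U_i$ for $i\in J$ and $U_i^k\to-\infty$ for $i\notin J$.*

*(ii) $Q(M(x))=0$ for every $x$.*

*(iii) $(AM(x))_i<1$ for every $x$ and every $i\in J$.*

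*Proof.* (i) The potentials are bounded in $L^1$, so Jensen's inequality bounds $g_i^k$ locally from above. Hence $g_i^k$ converges locally uniformly, either to a finite limit or to $-\infty$. This defines $J$. If $|M(x)|<\varepsilon_0$, then (1) bounds $\mu^k$ in $L^2$ near $x$. So $M(x)=0$, and the potentials are precompact in $C^0$ near $x$.

(ii) Take the point to be $0$. Let $X(x)=\chi(|x|/r)x$, where $\chi$ is smooth, equals $1$ on $[0,1]$, and vanishes on $[2,\infty)$. Integrate $\sum d_i\operatorname{div}(X\mu_i^k)$ and use $d_ia_{ij}=d_ja_{ji}$ to get

$$\sum_id_i\int(\operatorname{div}X+X\cdot\nabla g_i^k)\mu_i^k=\frac1{4\pi}\sum_{i,j}d_ia_{ij}\iint K_X(x,y)\mu_i^k(x)\mu_j^k(y), \tag{3}$$

where

$$K_X(x,y)=\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.$$

Both $K_X$ and $\operatorname{div}X$ are bounded independently of $r$. They equal $1$ on $B_r\times B_r$ and $2$ on $B_r$, respectively. Also $K_X=O(\sqrt r)$ if either point lies outside $B_{\sqrt r}$. The mass of $B_{\sqrt r}\setminus B_r$ tends to zero when $k\to\infty$ and then $r\to0$. In this limit (3) becomes $Q(M(0))=0$.

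(iii) Put $M=M(0)$ and suppose that $I=\{i\in J:(AM)_i\ge1\}$ is nonempty. For small $r$ and $i\in J$, near $0$ we have

$$U_i=-2(AM)_i\log|x|+\sum_{j\in J}a_{ij}\Gamma(1_{B_r}e^{U_j})+O(1).$$

For $j\in J\setminus I$ this gives $e^{U_j}\in L^s$ near $0$ for some $s>1$, so its potential is bounded.

For $i\in I$ let $c_i=d_iM_i$, which is positive. For $j\in I$ we have $\sum_{i\in I}c_ia_{ij}\ge d_j(AM)_j>0$. Potentials of positive functions are locally bounded below, so

$$\sum_{i\in I}c_iU_i\ge-2\Bigl(\sum_{i\in I}c_i\Bigr)\log|x|-C .$$

Thus $\max_{i\in I}e^{U_i}\ge c|x|^{-2}$ near $0$, contradicting the mass bound. ∎

**Lemma 5.** *Let $\nu$ be the limit on $\mathbb C$ of a rescaling. If all its local masses lie in $\mathbb Z^n$, then $\nu(\mathbb C)\in4\pi\mathbb Z^n$.*

*Proof.* Apply Lemma 4 on an exhaustion by disks. The set $S$ is finite, and we may assume $J\ne\emptyset$. For $i\in J$ put

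$$b_i=\frac1{4\pi}\int e^{U_i},\qquad v_i(z)=\frac1{2\pi}\int\log\frac{1+|y|}{|z-y|}\,e^{U_i(y)}dy .$$

We must show that $b_i\in\mathbb Z$.

The kernel in (2) decays at infinity, so we can pass to the limit there. This gives

$$-\partial\bar\partial v_i=\tfrac14e^{U_i}=|P_i|^2e^{(A_Jv)_i},\qquad P_i(z)=c_i\prod_{x\in S}(z-x)^{-(AM(x))_i}, \tag{4}$$

with constants $c_i>0$. By Lemma 4(iii) and integrality, $P_i$ is a polynomial. By (1) and elliptic regularity, $v$ is smooth.

We have $-v_i\le2b_i\log(1+|z|)$, and the mean of $-v_i$ on $|z|=r$ is $(2b_i+o(1))\log r$ as $r\to\infty$. Jensen's inequality on circles and the integrability of $e^{U_i}$ then give $(A_Jb)_i\ge1$. So $A_J$ is of finite type by (W3).

We now use the classical zero-curvature form of the Toda system [LS]. Let $\mathfrak g$ be the semisimple Lie algebra with Chevalley generators $E_j,F_j,H_j$ ($j\in J$), where $[H_i,E_j]=a_{ji}E_j$ and $[E_i,F_j]=\delta_{ij}H_j$. Give its $i$-th fundamental representation a Hermitian product with $E_j^*=F_j$. Let $\zeta_i$ be a unit highest weight vector, so that $E_j\zeta_i=0$ and $H_j\zeta_i=\delta_{ij}\zeta_i$. Put

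$$\mathcal B=\sum_{j\in J}\Bigl(-\tfrac12\partial v_j\,H_j+P_je^{(A_Jv)_j/2}F_j\Bigr).$$

Equation (4) gives $\partial\mathcal B^*+\bar\partial\mathcal B+[\mathcal B,\mathcal B^*]=0$. Hence there is a unitary-valued $\Phi$ on $\mathbb C$ with

$$\Phi^{-1}d\Phi=\mathcal B\,dz-\mathcal B^*d\bar z . \tag{5}$$

Since $\bar\partial(\Phi\zeta_i)=\frac12\bar\partial v_i\,\Phi\zeta_i$, the vector $e^{-v_i/2}\Phi\zeta_i$ is entire. Its squared norm is $e^{-v_i}\le(1+|z|)^{2b_i}$, so it is a polynomial. The circle means of $v_i$ show that its degree is $b_i$. ∎

**Lemma 6.** *Every local mass of an admissible sequence lies in $\mathbb N_0^n$.*

*Proof.* Put $\eta=\varepsilon_0/2$. We prove the claim for $|M|\le l\eta$ by induction on $l$. For $l=1$, Lemma 4(i) gives $M=0$.

*Rescaling.* Let $M=M(0)\ne0$, and fix a closed disk $B'\subset B$ about $0$ containing no other atom. Choose $B_{r_k}(x_k)$ of least radius such that

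$$|\mu^k|\bigl(B'\cap B_{r_k}(x_k)\bigr)=4\pi(|M|-\eta).$$

Then $r_k\to0$ and $x_k\to0$. Let $\nu$ be the limit of the corresponding rescaling. Its local masses have norm at most $|M|-\eta$. By induction and Lemma 5, $m=\nu(\mathbb C)/4\pi$ lies in $\mathbb N_0^n$. Moreover $\tau=M-m$ satisfies $\tau\ge0$ and $|\tau|\le\eta$. We show that $\tau=0$.

Write $\sigma^k(r)=\mu^k(B_r(x_k))/4\pi$. A diagonal argument gives radii $r_k\ll r_k'\ll r_k''\ll1$ such that

$$\sigma^k(cr_k')\to m,\qquad \sigma^k(cr_k'')\to M\qquad\text{for every }c>0 .$$

The rescaling by $r_k'$ converges to $4\pi m\delta_0$. Hence $Q(m)=Q(M)=0$.

*The neck.* For $r\in[r_k',r_k'']$, let $f_i(r)$ be $2\log r$ plus the mean of $U_i^k$ on $\partial B_r(x_k)$. Then

$$rf_i'(r)=2-2(A\sigma^k(r))_i+O(r), \tag{6}$$

$$C^{-1}e^{f_i(r)}\le\sigma_i^k(2r)-\sigma_i^k(r)\le Ce^{f_i(r)}. \tag{7}$$

To see (7), rescale by $r$ and let $V$ be the contribution to $\log\tilde\mu_i^k$ of the mass in $\{\frac12<|y|<4\}$. That mass is below $4\pi\varepsilon_0$. So $e^{|V|}$ is bounded in $L^2(B_4)$, and the mean of $V$ on $|y|=1$ is bounded. The remainder has bounded gradient on $\{1\le|y|\le2\}$, so it equals $f_i(r)+O(1)$ there.

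If $(Am)_i\ne1$, then integrality and (6) give $|rf_i'|\ge1$ throughout the neck, with constant sign. Summing (7) over dyadic radii gives

$$\tau_i\le C\limsup_k\bigl(e^{f_i(r_k')}+e^{f_i(r_k'')}\bigr).$$

The right side is zero by the lower bound in (7).

So $\tau$ is supported in $I=\{i:(Am)_i=1\}$. Consequently

$$0=Q(m+\tau)-Q(m)=\sum_{i,j\in I}d_ia_{ij}\tau_i\tau_j .$$

By (W3), $\tau=0$. ∎

**Proposition 7.** *Let $u^k$ solve (P) with $\lambda^k\in(0,1)^n$, with $\log h^k$ bounded in $C^1(\overline\Omega)$, and with bounded masses.*

*(a) If $\lambda^k\to0$, then along a subsequence each $\mu_i^k$ converges on $\overline\Omega$ to a finite sum of interior Dirac masses with weights in $4\pi\mathbb N$.*

*(b) If all $\lambda_i^k$ are bounded away from $0$, then $u^k$ is precompact in $C(\overline\Omega)^n$.*

*Proof.* The functions $u^k=AG\mu^k$ are bounded in $L^1$, and $\mu^k$ is admissible on interior disks. Let $\mu^k\rightharpoonup\mu$ on $\overline\Omega$.

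We first exclude boundary atoms. Map a neighbourhood of a boundary point conformally onto an upper half-disk, sending the point to $0$. This only multiplies the weights by a smooth positive factor. There $U^k=AG_+\mu^k+g^k$, where

$$G_+(x,y)=\frac1{2\pi}\log\frac{|x-\bar y|}{|x-y|}.$$

Odd reflection of the harmonic function $u^k-AG_+\mu^k$ shows that $\nabla g^k$ is bounded near $0$.

The field $X$ is tangent to the flat boundary. So (3) holds with kernel $K_X(x,y)-K_X(x,\bar y)$, which vanishes for $x,y\in B_r$. The same limit as before gives $\sum d_i\mu_i(\{0\})=0$.

Thus the atoms form a finite set $S\subset\Omega$. Since $0\le G(x,y)\le\frac1{2\pi}|\log|x-y||+C$, estimate (1) shows that $u^k$ is locally bounded on $\overline\Omega\setminus S$. Now (a) follows from Lemma 6.

In case (b), $J$ contains every index. Lemma 4(iii) gives $AM(x)<\mathbf 1$, so $Q(M(x))=0$ forces $M(x)=0$. Hence $S=\emptyset$, and elliptic estimates finish the proof. ∎

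By (a), solutions with bounded mass have $\sigma$ arbitrarily close to $\mathbb Z^n$ once $\lambda$ is small. To prove Theorem 1, it therefore suffices to find, for each small $\lambda$, a solution with $\max_i|\sigma_i-m_i|\le\frac14$.

## 4. Simply connected domains

On $C(\overline\Omega)^n$ define

$$T(u)=AG(\lambda he^u),\qquad\mathcal O_m=\{u:|\sigma(u)-m|<\tfrac14\}.$$

For small $\lambda$, Proposition 7 shows that the fixed points in $\overline{\mathcal O}_m$ form a compact subset of $\mathcal O_m$. So the Leray–Schauder index $\operatorname{ind}(T,\mathcal O_m)$ is defined. By the same proposition and homotopy invariance, it is independent of $\lambda\in(0,\lambda_0)^n$. It is also unchanged when $h$ is replaced by the power $h^t$, $0\le t\le1$.

The Riemann map changes only the weights. We may therefore take $\Omega=\mathbb D$ and $h=\mathbf 1$.

We use the following classical fact; see [IV].

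**(S)** *Let the circle act continuously by linear isometries on a Banach space. Let $T$ be equivariant and completely continuous, with compact fixed point set in an invariant open set. Then its index there equals the index of its restriction to the subspace of invariant vectors.*

(After finite-dimensional approximation, the two indices are congruent modulo every large prime $p$, because $\mathbb Z_p$ acts freely off that subspace.) A similar reduction for the scalar equation on the sphere appears in [L].

Theorem 1 for simply connected domains thus follows from the next result.

**Proposition 8.** *For $\Omega=\mathbb D$, $h=\mathbf 1$ and small $\lambda$, the index of $T$ on the radial functions in $\mathcal O_{m^w}$ is $(-1)^{\ell(w)}$.*

For a radial solution put

$$q(t)=u(e^t)+\log\lambda+2t\mathbf 1,\qquad a=u(0)+\log\lambda,\qquad \sigma(t)=\frac12\int_{-\infty}^te^q .$$

Then $q(t)=a+2t\mathbf 1+o(1)$ as $t\to-\infty$, and

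$$\ddot q=-Ae^q,\qquad\dot q=2(\mathbf 1-A\sigma),\qquad\sum_id_ie^{q_i}=-2Q(\sigma). \tag{8}$$

The last identity follows by differentiating both sides. The shooting map $\Psi(a)=q(0)$ is smooth on the open set where the solution exists up to $t=0$. The boundary condition is $\Psi(a)=\log\lambda$.

We compute the degree of $\Psi$ through a billiard limit, a device familiar in cosmology [DHN]. A *regular path* is a continuous piecewise affine map $Y:[s_0,s_1]\to(-\infty,0]^n$ with these properties:

- It is strictly negative and locally affine except at finitely many interior contact times.
- At a contact exactly one coordinate $Y_i$ vanishes, $\dot Y_i(s-)>0$, and $\dot Y(s+)=R_i\dot Y(s-)$.

Time reversal preserves regular paths. A small change of the initial position gives a regular path with the same sequence of walls.

**Lemma 9.** *Let $Y$ be a regular path and let $L\to\infty$. Suppose solutions of $\ddot q=-Ae^q$ satisfy*

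$$\bigl(q(Ls_0)/L,\ \dot q(Ls_0)\bigr)\to\bigl(Y(s_0),\ \dot Y(s_0)\bigr).$$

*Then they exist up to $Ls_1$, and the same convergence holds at $s_1$. Moreover $\int_{Ls_0}^{Ls_1}e^{q_i}$ tends to the sum of $\dot Y_i(s-)$ over the contacts with wall $i$.*

*Proof.* On intervals without contact the force is exponentially small in $L$, and the claim is clear. By subdivision we may assume that there is one contact, with wall $i$, and that $Y_j\le-2c<0$ for $j\neq i$. Put $b=\dot Y_i(s_0)>0$.

As long as $q_j\le-cL$ for all $j\ne i$,

$$\ddot q_i=-2e^{q_i}+O(e^{-cL}),\qquad\frac{d^2}{dt^2}\bigl(q-\tfrac12q_iA\mathbf e_i\bigr)=O(e^{-cL}).$$

The first equation gives $\dot q_i^2+4e^{q_i}=b^2+o(1)$. So any limit of $q_i(Ls)/L$ is concave and nonpositive, and it is locally affine with slope $\pm b$ where it is negative.

The limit cannot vanish on an interval. Inside such an interval we would have $\dot q_i\to0$, hence $\ddot q_i\to-b^2/2$ for a time of order $L$, which is absurd. The limit is therefore $Y_i$.

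The second equation now gives $q(Ls)/L\to Y(s)$, so the condition $q_j\le-cL$ never fails. Finally $\dot q_i(Ls_1)\to-b$, and integrating the two equations gives the remaining claims. ∎

*Proof of Proposition 8.* The radial index is also independent of small $\lambda$. Fix $\beta<0$ in $\mathbb R^n$ with rationally independent entries, and take $\log\lambda=L\beta$ with $L$ large. Put $y^*=R_w^{-1}\beta$.

*Step 1: the limiting path.* Run the billiard backwards from $Y(0)=\beta$, $\dot Y(0)=2p(w)$. Each leg has the form

$$Y(s)=R_{w'}y^*+2s\,p(w'),\qquad w'\in W .$$

The entries of $R_{w'}y^*$ are rationally independent, and those of $p(w')$ are nonzero integers. So two coordinates never vanish together.

By (W2), a wall is reached backwards exactly when $w'\ne1$. That wall has $p_i(w')<0$, and the contact replaces $w'$ by the shorter element $s_iw'$. After $\ell(w)$ contacts we reach $w'=1$.

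Fix $s_0<0$ earlier than all contacts. We obtain a regular path on $[s_0,0]$ with $Y(s_0)=y^*+2s_0\mathbf 1<0$. Along it, Lemma 9 gives $\sigma(0)-\sigma(Ls_0)\to m^w$, because each contact contributes the increment of the corresponding $s_i$.

*Step 2: the degree of $\Psi$.* Let $a=Ly$, with $y$ in a small closed ball $K$ about $y^*$. For $t\le Ls_0$, a continuity argument in (8) gives $q(t)=a+2t\mathbf 1+o(1)$ and $\sigma(t)=o(1)$. By Lemma 9, uniformly on $K$,

$$\Psi(Ly)/L\to R_wy,\qquad\sigma(0)\to m^w .$$

Hence $\deg(\Psi,LK^\circ,L\beta)=\det R_w$ for large $L$.

*Step 3: there are no other solutions.* Take any radial solutions in $\mathcal O_{m^w}$ with $L\to\infty$. By Proposition 7, $\sigma(0)\to m^w$, so $\dot q(0)\to2p(w)$. Lemma 9, applied backwards, gives $q(Ls_0)/L\to Y(s_0)$ and $\sigma(Ls_0)\to0$.

Hence $\dot q\ge\mathbf 1$ and $\sigma(t)=O(e^{t-Ls_0})$ for $t\le Ls_0$. Integrating (8) gives $a=q(Ls_0)-2Ls_0\mathbf 1+O(1)$. Therefore $a/L\to y^*$.

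*Step 4: comparison of indices.* Fix $L$ large. The radial solutions in $\mathcal O_{m^w}$ correspond exactly to the points of $\Psi^{-1}(\log\lambda)\cap LK^\circ$. By compactness this persists for nearby $\lambda$. By Sard's theorem we may then assume that $\log\lambda$ is a regular value of $\Psi$.

At a solution define the Volterra operator

$$V\varphi(r)=A\int_0^rs\log(r/s)\,\mu(s)\varphi(s)\,ds .$$

Then $T'\varphi=(V\varphi)(1)-V\varphi$, so

$$I-T'=(I-P)(I+V),\qquad P\psi=\bigl(V(I+V)^{-1}\psi\bigr)(1).$$

The factor $I+V$ has degree $1$, since $I+tV$ is invertible for all $t$. The range of $P$ lies in the constant functions. For a constant $c$, the function $\varphi=(I+V)^{-1}c$ solves the linearized equation with $\varphi(0)=c$, and

$$(I-P)c=\varphi(1)=D\Psi(a)c .$$

So the local index is $\operatorname{sign}\det D\Psi(a)$. Summing over the solutions gives $\det R_w=(-1)^{\ell(w)}$. ∎

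## 5. Multiply connected domains

We prove Theorem 1(b), which also completes the proof of (a). The idea of placing the components on disjoint curves comes from [BJMR].

Map the exterior of one hole conformally onto $\{|x|>1\}$. We may thus assume that the unit circle is an inner boundary component of $\Omega$. Put $\theta(x)=x/|x|$, and choose distinct circles $\gamma_1,\dots,\gamma_n\subset\Omega$ centred at $0$.

By Proposition 7, there is $\lambda_0<1$ such that every solution with parameters in $(0,\lambda_0)^n$ and $|\sigma|\le|m|+n$ has each $\sigma_i$ within $\frac18$ of an integer. Fix $\lambda\in(0,\lambda_0)^n$.

### Step 1: a penalized functional

Let $I_i=(m_i-\frac12,m_i+\frac12)$. Choose diffeomorphisms $\psi_i:I_i\to\mathbb R$ such that:

- $\psi_i'\ge\log(1/\lambda_i)$, with equality on $[m_i-\frac14,m_i+\frac14]$;
- $\psi_i'\to\infty$ at both ends of $I_i$.

Let $\mathcal D\subset C(\overline\Omega)^n$ be the open set of strictly positive $\mu$ with $\sigma_i:=\frac1{4\pi}\int\mu_i\in I_i$. For $t\ge1$ define

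$$\mathcal E(\mu)=\sum_id_i\int\Bigl(\mu_i\log\frac{\mu_i}{h_i}-\mu_i+h_i\Bigr)\ge0,$$

$$\mathcal F_t(\mu)=t\mathcal E(\mu)-\frac12\sum_{i,j}d_ia_{ij}\int\mu_iG\mu_j+4\pi\sum_id_i\psi_i(\sigma_i).$$

Critical points of $\mathcal F_t$ are the fixed points of

$$\mathcal T_i(\mu)=h_i\exp\frac{(AG\mu)_i-\psi_i'(\sigma_i)}t .$$

Moreover $d\mathcal F_t(\mu)[\mathcal T\mu-\mu]=-\mathcal I(\mu)$, where

$$\mathcal I(\mu)=t\sum_id_i\int(\mu_i-\mathcal T_i)(\log\mu_i-\log\mathcal T_i)\ge0 .$$

### Step 2: a lower bound

Define

$$\Pi(\mu)=\Bigl(\bigl(\textstyle\int\theta^l\mu_i\bigr)_{l=1}^{m_i-1},\ \sigma_i-m_i+\tfrac14\Bigr)_{i:\,m_i\ge1}.$$

If the moments of orders $1,\dots,k$ of a measure $\nu\ge0$ on $S^1$ vanish, then the Fejér kernel satisfies

$$\int\frac1{k+1}\Bigl|\sum_{l=0}^k(\zeta\bar\zeta_0)^l\Bigr|^2d\nu(\zeta)=\nu(S^1)\qquad(\zeta_0\in S^1). \tag{9}$$

The integrand is nonnegative and equals $k+1$ at $\zeta_0$.

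Let $\Pi(\mu)=0$. Apply (9) to $\theta_*\mu_i$ with $k=m_i-1$. Since $\sigma_i=m_i-\frac14$, there are constants $r_0>0$ and $b<1$ with $\mu_i(B_{r_0}(x))\le4\pi b$ for all $x\in\overline\Omega$. This also holds when $m_i=0$, because then $\sigma_i<\frac12$. By (1), $\int e^{G\mu_i}\le C$.

Now use the inequality $y\log(y/h)-y-yv\ge-he^v$ with $y=\mu_i$ and $v=G\mu_i$. The terms of $\mathcal F_t$ with $i\ne j$ are nonnegative, and $\psi_i(\sigma_i)$ is bounded below on $\Pi^{-1}(0)$. Hence

$$\mathcal F_t\ge\mathcal F_1\ge-C_0\quad\text{on }\Pi^{-1}(0). \tag{10}$$

### Step 3: a linking family

Carathéodory's theorem [GS, §4.1] states that each $c\in\mathbb C^k$ equals $(\int\zeta^ld\nu_c)_{l=1}^k$ for a unique nonnegative measure $\nu_c$ on $S^1$ supported on at most $k$ points.

By (9), the moment vector of a probability measure supported on at most $k$ points is nonzero. Compactness then gives $\nu_c(S^1)\le C|c|$, and uniqueness shows that $c\mapsto\nu_c$ is weakly continuous. The function $s(c)=\nu_c(S^1)$ is continuous, positively homogeneous, and positive off $0$. So $\Delta_k=\{s\le1\}$ is a compact star-shaped neighbourhood of $0$ with boundary $\{s=1\}$. For $k=0$ it is a point, with $s=0$.

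Fix a small $\varepsilon_1\le\frac18$, so that the $2\varepsilon_1$-neighbourhoods of the $\gamma_i$ are disjoint and lie in $\Omega$. For $m_i\ge1$ put $k=m_i-1$ and

$$K_i=\Delta_k\times[\sigma_i^-,m_i+\tfrac14],\qquad m_i-\tfrac12<\sigma_i^-<m_i-\tfrac14 .$$

For $(c,\sigma)\in K_i$, let $\hat\nu$ be the probability measure $\nu_c+(1-s)\delta_1$, transported to $\gamma_i$ by dilation. The sum of the squares of its weights is at least

$$\omega=\frac{s^2}k+(1-s)^2\ge\frac1{m_i},$$

where $\omega=1$ if $k=0$. For $\Lambda>0$ set

$$\bar\sigma=\sigma-\varepsilon_1,\qquad\kappa_i=\bar\sigma(\bar\sigma\omega-1),\qquad\varepsilon=\varepsilon_1e^{-\Lambda(\kappa_i)_+},$$

$$\phi_i(c,\sigma)=4\pi\bigl(\bar\sigma\,\eta_\varepsilon*\hat\nu+\varepsilon_1/|\Omega|\bigr),$$

where $\eta_\varepsilon$ is a standard mollifier of radius $\varepsilon$. For $m_i=0$, let $K_i$ be a point, $\phi_i=4\pi\varepsilon_1/|\Omega|$, and $\kappa_i=0$. This defines a continuous map $\phi:K=\prod K_i\to\mathcal D$.

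For $m_i\ge1$ we have $\phi_i\le C\varepsilon^{-2}$, and $G\ge\frac1{2\pi}\log\frac1\varepsilon-C$ between points of the same bump. Hence

$$\int\phi_i\log\phi_i\le8\pi\bar\sigma\log\frac1\varepsilon+C,\qquad\int\phi_iG\phi_i\ge8\pi\bar\sigma^2\omega\log\frac1\varepsilon-C .$$

For $i\neq j$, the integral $\int\phi_iG\phi_j$ is bounded, because the circles are separated. Therefore

$$\mathcal F_1\circ\phi\le C+\sum_id_i\bigl(4\pi\psi_i(\sigma_i)-8\pi\Lambda(\kappa_i)_+^2\bigr),$$

with $C$ independent of $\Lambda$ and of the $\sigma_i^-$.

Each summand is bounded above. On the faces $s=1$ and $\sigma=m_i+\frac14$ of $K_i$, $\kappa_i$ is bounded below by a positive constant. On the remaining face, $\psi_i(\sigma_i^-)\to-\infty$ as $\sigma_i^-\downarrow m_i-\frac12$. We can thus fix $\Lambda$ and the $\sigma_i^-$, and then $t_1>1$, such that

$$\mathcal F_t\circ\phi<-C_0-1\quad\text{on }\partial K\qquad(1\le t\le t_1).$$

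The moment vector of $\phi_i$ is $4\pi\bar\sigma c+O(\varepsilon_1)$, uniformly in $\Lambda$ and $\sigma_i^-$. For $\varepsilon_1$ small, $\Pi\circ\phi$ is therefore linearly homotopic to the map $(c,\sigma-m_i+\frac14)_i$, without zeros on $\partial K$. So it has degree one.

Consequently every continuous $\Xi:K\to\mathcal D$ that equals $\phi$ on $\partial K$ meets $\Pi^{-1}(0)$. By (10),

$$\mathfrak c(t):=\inf_\Xi\max_K\mathcal F_t\circ\Xi\ge-C_0 .$$

(For $m=0$ this is simply a minimization.)

### Step 4: critical points for almost every $t$

We use Struwe's monotonicity trick [St]. The function $\mathfrak c$ is nondecreasing. Let $t\in(1,t_1)$ be a point of differentiability, and suppose that $\mathcal T$ has no fixed point in $\mathcal D$.

On $\mathcal D_E=\{\mu\in\mathcal D:\mathcal E\le E\}$, Young's inequality bounds $G\mu$ in $L^\infty$. Hence $\mathcal T\mu$ is bounded in $L^\infty$ too. We claim that

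$$\inf_{\mathcal D_E}\mathcal I>0\qquad\text{for every }E. \tag{11}$$

Otherwise take $\mu^k\in\mathcal D_E$ with $\mathcal I(\mu^k)\to0$. The inequality $(a-b)(\log a-\log b)\ge(a-b)^2/(a+b)$ and Cauchy–Schwarz give $\mu^k-\mathcal T\mu^k\to0$ in $L^1$. The mass $\sigma_i^k$ cannot approach an endpoint of $I_i$, since then $\mathcal T_i\mu^k\to0$ while $\sigma_i^k\not\to0$. Also $G\mu^k$ is bounded in $L^\infty$ and precompact in $L^1$. So $\mu^k$ converges in $L^1$ to a bounded function $\mu=\mathcal T\mu$. It is continuous and positive, hence a fixed point in $\mathcal D$. This proves (11).

For small $\delta>0$, differentiability gives a map $\Xi$ with

$$\max_K\mathcal F_{t+\delta}\circ\Xi\le\mathfrak c(t)+C_1\delta,$$

where $C_1$ is independent of $\delta$. Since $\mathcal F_{t+\delta}-\mathcal F_t=\delta\mathcal E$, we have $\mathcal E\circ\Xi\le C_1+1$ wherever $\mathcal F_t\circ\Xi\ge\mathfrak c(t)-\delta$.

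Deform $\Xi$ by the flow

$$\dot\mu=\chi(\mathcal F_t(\mu))\,(\mathcal T\mu-\mu).$$

Here $0\le\chi\le1$ is smooth, vanishes below $\mathfrak c(t)-\delta$, and equals $1$ above $\mathfrak c(t)-\delta/2$. The flow fixes $\phi(\partial K)$.

Put $E=C_1+2$. By convexity, the derivative of $\mathcal E$ along the flow is at most $\mathcal E(\mathcal T\mu)\le C$ on $\mathcal D_E$. So there is a time $s_*>0$, independent of $\delta$, before which no moving point leaves $\{\mathcal E\le E\}$.

These trajectories exist up to time $s_*$, for three reasons.

- They satisfy $e^{-s}\mu(0)\le\mu(s)\le\mu(0)+Cs$.
- The mass $\sigma_i$ is nonincreasing near the right end of $I_i$, where $\mathcal T_i$ is small. So it stays away from that end.
- All terms of $\mathcal F_t$ are then bounded above along the trajectory, while $\mathcal F_t\ge\mathfrak c(t)-\delta$. So $\sigma_i$ also stays away from the left end.

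At time $s_*$ the deformed family satisfies

$$\mathcal F_t\le\max\Bigl\{\mathfrak c(t)-\frac\delta2,\ \mathfrak c(t)+C_1\delta-s_*\inf_{\mathcal D_E}\mathcal I\Bigr\}.$$

For small $\delta$ this is less than $\mathfrak c(t)$, a contradiction.

### Step 5: removing the penalty

We have fixed points $\mu^t$ for a sequence $t\downarrow1$. The function $u^t=AG\mu^t/t$ solves (P) with parameters

$$\lambda_i^{(t)}=t^{-1}e^{-\psi_i'(\sigma_i)/t}\le\lambda_i^{1/t},$$

and its masses are $\sigma_i/t$.

For $t$ near $1$ these parameters lie in $(0,\lambda_0)^n$, so $\sigma_i/t$ is within $\frac18$ of an integer. Since $\sigma_i\in I_i$, that integer is $m_i$, and $|\sigma_i-m_i|<\frac14$. Hence $\lambda_i^{(t)}=\lambda_i^{1/t}/t\to\lambda_i$.

By Proposition 7(b), $u^t$ converges to a solution of (P) with $\max_i|\sigma_i-m_i|\le\frac18$. Theorem 1 is proved. ∎

## 6. Proof of Theorem 2

### Entire solutions with one singular source

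Consider (4) with $A_J$ of finite type, $P_j=z^{p_j-1}$, $p_j\in\mathbb N$, and finite masses $b_j$. The constants $c_j$ have been absorbed by adding constants to $v$. Let $\mathsf G$ be the simply connected complex group with Lie algebra $\mathfrak g$. Define $\mathcal N:\mathbb C\to\mathsf G$ by

$$\mathcal N^{-1}\mathcal N'=F(z):=\sum_{j\in J}z^{p_j-1}F_j,\qquad\mathcal N(0)=1 .$$

Karmakar, Lin, Nie and Wei [KLNW, Theorems 1.1 and 1.5] prove the following for each simple factor. Every such solution satisfies

$$e^{-v_j}=|g\mathcal N(z)\zeta_j|^2\quad(j\in J)\ \text{ for some }g\in\mathsf G,\qquad p-A_Jb=R_{w_J}p . \tag{12}$$

Here $R_{w_J}$ is formed from the matrix $A_J$.

**Lemma 10.** *Suppose that $v$ is invariant under rotation by $2\pi/N$. Suppose also that $N\nmid\sum n_jp_j$ for every positive coroot $\sum n_j\alpha_j^\vee$ of $A_J$. Then $v$ is radial.*

*Proof.* We first show that $v$ determines $g^*g$. Let $\mathfrak n_+$ and $\mathfrak n_-$ be the subalgebras generated by the $E_j$ and the $F_j$. By (12), the Iwasawa decomposition of $g\mathcal N$ is

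$$g\mathcal N=\Phi\,\exp\Bigl(-\frac12\sum v_jH_j\Bigr)\,n_+,$$

with $\Phi$ unitary and $n_+\in\exp\mathfrak n_+$. Differentiating determines the $\mathfrak n_-$ component of $\Phi^{-1}d\Phi$ and the Cartan component of its $d\bar z$ part. As this form is anti-Hermitian, it is given by (5). So $v$ determines $\Phi$ up to a constant unitary factor.

Suppose $g_1$ and $g_2$ give the same $v$. After multiplying $g_2$ on the left by that factor, we have $\mathcal N^{-1}g_2^{-1}g_1\mathcal N=\exp Y(z)$, with $Y(z)\in\mathfrak n_+$ and $Y'=[Y,F(z)]$.

If $Y\not\equiv0$, its nonzero component of lowest height commutes with $F(z)$. For $z\ne0$, $F(z)$ is a principal nilpotent element, so $\operatorname{ad}F(z)$ is injective in positive heights by $\mathfrak{sl}_2$ theory. Hence $Y=0$, and $g_1^*g_1=g_2^*g_2$.

Now let $Z$ be the Cartan element with $[Z,F_j]=p_jF_j$, and put $k_\vartheta=\exp(i\vartheta Z)$. Then $\mathcal N(e^{i\vartheta}z)=k_\vartheta\mathcal N(z)k_\vartheta^{-1}$, so rotating $v$ conjugates $g^*g$ by $k_\vartheta$. Hence $\log(g^*g)$ is fixed by $\operatorname{Ad}k_{2\pi/N}$.

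The roots of $\mathfrak g$ are the coroots of $A_J$. So the eigenvalues of $\operatorname{ad}Z$ on the root spaces are the numbers $\pm\sum n_jp_j$. By hypothesis, $\log(g^*g)$ must lie in the Cartan subalgebra. Therefore $g^*g$ commutes with every $k_\vartheta$, and $v$ is radial. ∎

### A homotopy

Dilate so that $\overline{\mathbb D}\subset\Omega$, and put $m=m^w$. On the invariant functions in $C(\overline\Omega)^n$, define for $0\le t\le1$

$$\mu=\lambda h^te^u,\qquad T_t(u)=A\bigl(tG_\Omega\mu+(1-t)G_{\mathbb D}\mu\bigr),$$

where the kernel $G_{\mathbb D}$ is extended by zero. Let $\sigma^{\mathbb D}=\frac1{4\pi}\int_{\mathbb D}\mu$ and

$$\Theta(u)=\max_{\overline\Omega}|x|^2\sum_id_i\mu_i,\qquad C_*=1+\max_{|y|\le|m|+1}\bigl(-2Q(y)\bigr),$$

$$\mathcal O'=\{u:|\sigma^{\mathbb D}-m|<\tfrac14,\ \Theta(u)<C_*\}.$$

Fixed points in $\overline{\mathcal O'}$ have bounded mass and are locally bounded on $\overline\Omega\setminus\{0\}$. Any sequence of them is admissible on $\mathbb D$. For fixed $\lambda$ they form a compact set, by the argument of Proposition 7(b). If $\lambda^k\to0$, then $\mu^k\to0$ uniformly away from $0$, and Lemma 6 gives $\mu^k\rightharpoonup4\pi m\delta_0$.

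To exclude fixed points on $\partial\mathcal O'$ for small $\lambda$, it remains to rule out a sequence with $\lambda^k\to0$ and $\Theta(u^k)=C_*$. Suppose there is one.

### The chain of bubbles

Rescale about $0$ by any $r_k\to0$. The bound on $\Theta$ shows that the limit $\nu$ has no atom except possibly at $0$. By Lemmas 5 and 6, both

$$m^-=\nu(\{0\})/4\pi\qquad\text{and}\qquad m^+=\nu(\mathbb C)/4\pi$$

are integer vectors. Call $\nu$ a *bubble* if its index set $J$ is nonempty. For a bubble, (12) applies with $p_j=1-(Am^-)_j\ge1$. By (W2) and the invertibility of $A_J$, it gives $m^+=w_J(m^-)$.

For $l=1,\dots,|m|$, choose $r_k^l$ with $|\mu^k|(B_{r_k^l})=4\pi(l-\frac12)$. Each of these scales gives a bubble with $|m_l^-|\le l-1$ and $|m_l^+|\ge l$. In particular $m_1^-=0$ and $m^+_{|m|}=m$.

If $r_k^{l+1}/r_k^l$ is bounded, the two bubbles agree up to dilation. If the ratio tends to infinity, then $m_l^+\le m_{l+1}^-$, and comparing norms gives equality. Any bubble satisfies $|m^-|<l-\frac12<|m^+|$ for some $l$, so its scale is comparable to $r_k^l$.

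Thus the distinct bubbles form a chain, with index sets $J_1,\dots,J_e$. By (W1),

$$w=w_{J_e}\cdots w_{J_1}.$$

Put $w_a=w_{J_a}\cdots w_{J_1}$ and $w_0=1$. The $a$-th bubble has exponents $p_j=p_j(w_{a-1})>0$ for $j\in J_a$, so the lengths in this product add, by (W4).

If $\gamma=\sum n_j\alpha_j^\vee$ is a positive coroot of $A_{J_a}$, then (W4) gives $w_{a-1}^{-1}\gamma\in\operatorname{Inv}(w)$. Its height $\sum n_jp_j$ therefore lies in $\mathcal H(w)$. By Lemma 10, every bubble is radial.

For a radial bubble, the computation in (8) together with $Q(m^-)=0$ gives

$$|y|^2\sum_{j\in J}d_je^{U_j(y)}=-2Q\bigl(\nu(B_{|y|})/4\pi\bigr)\le C_*-1 .$$

On the other hand, $\Theta(u^k)=C_*$ is attained at nonzero points $x_k\to0$. Rescaling by $|x_k|$ gives a bubble for which the left side equals $C_*$ at some point of the unit circle. This is a contradiction.

### The index

Hence $\operatorname{ind}(T_1,\mathcal O')=\operatorname{ind}(T_0,\mathcal O')$ for small $\lambda$. The range of $T_0$ consists of functions vanishing outside $\mathbb D$, so we may restrict to that subspace. There $T_0$ is equivariant and $\mathcal O'$ is invariant under all rotations. By (S) we may restrict further to radial functions.

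By (8), all radial solutions in $\mathcal O_m$ satisfy $\Theta<C_*$ when $\lambda$ is small. Proposition 8 shows that the index is $(-1)^{\ell(w)}$. So $T_1$ has a fixed point in $\mathcal O'$, which proves Theorem 2. ∎

## 7. Proof of Theorem 3

We use the holomorphic invariants of the Toda system, as in [LWY]. Put $v=G\mu$, $x=\partial v_1$ and $y=\partial v_2$, and write a prime for $\partial$. With $c=x'+xy-x^2$,

$$\mathcal L=(\partial-y)(\partial+y-x)(\partial+x)=\partial^3+W_2\partial+W_3,$$

where $W_2=c+y'-y^2$ and $W_3=c'-yc$. The system gives

$$\bar\partial x=-\frac{\mu_1}4,\qquad\bar\partial y=-\frac{\mu_2}4,\qquad\mu_1'=(2x-y)\mu_1,\qquad\mu_2'=(2y-x)\mu_2 .$$

It follows that $\bar\partial c=-x\mu_2/4$, and then that $\bar\partial W_2=\bar\partial W_3=0$.

On a punctured neighbourhood of $\xi$, $(v_1,v_2)$ converges locally smoothly to $-(1,2)\log|f|^2$. The function $f$ has a simple zero at $\xi$. By the maximum principle, $W_2$ and $W_3$ converge to functions that are holomorphic across $\xi$.

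In the limit $x=-f'/f$ and $y=2x$. Hence

$$W_2=-3f''/f,\qquad f'''+W_2f'+W_3f=\mathcal Lf=0 .$$

The first identity gives $f''(\xi)=0$ and $W_2(\xi)f'(\xi)=-3f'''(\xi)$. The second, evaluated at $\xi$, then gives $f'''(\xi)=0$.

If $\Omega$ is simply connected, $f$ is a Riemann map onto $\mathbb D$, and its Schwarzian derivative vanishes at $\xi$. So every conformal map from $\mathbb D$ onto $\Omega$ has a Schwarzian derivative that vanishes somewhere. The Schwarzian derivative of $z+\varepsilon z^3$ is

$$\frac{6\varepsilon(1-6\varepsilon z^2)}{(1+3\varepsilon z^2)^2},$$

which has no zero in $\mathbb D$ when $0<\varepsilon<1/6$. ∎
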